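# Edit Distances between Two-Way Transducers

Claude

*Autonomous unpublished manuscript*

**Abstract.** The edit distance between two transducers is the supremum, over all inputs, of the edit distance between their outputs. It is known to be computable for functional one-way transducers. We prove that it is computable for deterministic two-way transducers and, more generally, for MSO-definable functions from trees to words. Both statements follow from one theorem: the supremum of the edit distance over a multiple context-free relation is computable.

We obtain witnesses whose size is independent of the words being compared. A lower bound $k$ is certified, up to context, by $k^2$ pairs of suffixes. An upper bound exists exactly when each fixed word occurs almost equally often in equally long prefixes of the two outputs. As applications we compute Hamming distances and optimal Lipschitz constants of two-way transducers.

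**Keywords:** transducers, edit distance, up-to techniques, multiple context-free grammars

## 1 Introduction

Deciding whether two programs compute the same function is possible only for restricted models. One of the most robust such models is that of *regular functions*, which are defined equivalently by deterministic two-way transducers, copyless streaming string transducers and monadic second-order (MSO) logic [3, 7]. Their equivalence problem was solved by Gurari [12], and the result extends to tree inputs [8]. Equivalence, however, does not distinguish a single misplaced letter from an entirely different output. A finer comparison is the distance
$$\operatorname{dist}(f,g)=\sup_x\ \operatorname{ed}(f(x),g(x)),$$
where $\operatorname{ed}$ is the Levenshtein distance.

Aiswarya, Manuel and Sunny [1] proved that this distance is computable for functional *one-way* transducers. There both outputs are written from left to right and can be compared loop by loop. A two-way transducer can copy, reverse and reorder parts of its input, so matching letters of the two outputs may come from unrelated input positions. To our knowledge it has remained open whether the distance between regular functions is computable, and even whether its finiteness is decidable.

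Our lower bounds can be phrased in terms of the work of Bonchi, König and Petrişan [4] on up-to techniques for behavioural metrics, whose principle we recall. Suppose that a distance is the greatest fixpoint $\nu b$ of a monotone map $b$ on a lattice of quantitative relations. A monotone map $c$ is *compatible* if $c\circ b\le b\circ c$. In that case $c(\nu b)\le \nu b$, and the rule
$$\frac{d\le b(c(d))}{d\le \nu b}$$
is sound [17]. In [4], quantitative *contextual closures* $c$ are built by treating a relation as a predicate on pairs and taking a direct image. A witness $d$ then has to be specified on a few pairs only.

In this paper we settle the problem above. We work with *multiple context-free relations*, which include the relation $\{(f(x),g(x))\}$ for any MSO-definable functions $f,g$ from words or trees to words.

In Section 4 we show that $\operatorname{ed}(u,v)\ge k$ always has a witness up to context with at most $k^2$ entries, whatever the lengths of $u$ and $v$. This makes every finite threshold decidable.

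The main difficulty is to recognise an infinite distance. In Section 5 we prove that a multiple context-free relation has unbounded edit distance only if this is revealed by counting the occurrences of one fixed word (Theorem 7). Otherwise all its pairs are obtained, again up to context, from boundedly many slightly shifted copies.

Together these results give an algorithm (Theorem 13), which also yields Lipschitz constants and Hamming distances. Section 2 introduces an example, to which we return in Section 7. Related work is discussed in Section 8, and the deferred proofs are given in full in the appendix.

## 2 Motivating example: outputs written in different orders

Consider inputs $x=0^m1^nw$ with $w\in\{\mathtt c,\mathtt d\}^*$, write $\tilde w$ for the reversal of $w$, and define the regular functions
$$f(x)=\mathtt a^m\mathtt b\,\mathtt a^n\,w\tilde w,\qquad g(x)=\mathtt a^n\mathtt b\,\mathtt a^m\,w\tilde w .$$
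Two substitutions turn $f(x)$ into $g(x)$. This alignment pairs letters produced from the $0$s with letters produced from the $1$s, and it works because that part of the output is periodic.

To see that two edits may be needed, take $m<n$ and $w$ empty. The usual dynamic programming table for $u=f(x)$ and $v=g(x)$ grows with $m$ and $n$. Yet four mismatches already prove the bound. Counting positions from $0$, and reading the end of a word as a special letter, they are at
$$(m,m),\qquad (n,n),\qquad (n+1,n),\qquad (m+n,m+n+1).$$
An alignment must make an edit no later than the first mismatch. It then proceeds at offset $0$, $-1$ or $1$, and the other three mismatches block these offsets.

Now consider instead $f_1(x)=\mathtt a^m\mathtt b^n$ and $g_1(x)=\mathtt b^n\mathtt a^m$. Increasing only $m$, or only $n$, keeps the edit distance bounded, although $\operatorname{dist}(f_1,g_1)=\infty$. So loops cannot be examined one at a time. What reveals the infinite distance is the number of letters $\mathtt a$ in the prefixes of length $m=n$.

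## 3 Preliminaries

We fix a finite output alphabet $\Gamma$. Positions start at $0$, and $u[i]$ is the letter of $u$ at position $i$. For an interval $I$ of integers, $u[I]$ is the factor formed by those positions of $u$ that lie in $I$. The least number of insertions, deletions and substitutions turning $u$ into $v$ is $\operatorname{ed}(u,v)$. It satisfies the triangle inequality and
$$\operatorname{ed}(u_1\cdots u_n,\ v_1\cdots v_n)\le \sum_i \operatorname{ed}(u_i,v_i).\tag{1}$$
In the terms of [4], these are closure under chaining and under contexts, the latter for the Wasserstein lifting of the list functor with summation as evaluation map. The *diameter* of $R\subseteq\Gamma^*\times\Gamma^*$ is
$$\operatorname{diam}(R)=\sup\{\operatorname{ed}(u,v)\mid (u,v)\in R\}\in\mathbb N\cup\{\infty\}.$$

**Definition 1.** A *multiple context-free grammar* [18] has finitely many nonterminals, each with a finite set of *registers*, and finitely many rules $A\leftarrow A_1,\dots,A_m$ with $m\ge0$. A rule assigns to each register of $A$ a word over $\Gamma$ and the disjoint union of the registers of the $A_i$. Each of the latter is used at most once in the whole rule. Derivation trees are evaluated bottom-up. If the start symbol has one register, the grammar generates a language. If it has two, each complete derivation tree $T$ yields a pair $(u_T,v_T)$, and these pairs form a *multiple context-free relation*.

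A relation $R$ is multiple context-free if and only if the language $\{u\#v\mid(u,v)\in R\}$ is. For the nontrivial direction, record in each nonterminal which register, if any, holds the separator, and split that register in two. We use two known facts.

- **(M1)** Multiple context-free languages are effectively closed under rational transductions, and their Parikh images are effectively semilinear [18].
- **(M2)** The image of a regular set of words or ranked trees under an MSO-definable function to words is effectively multiple context-free [5, 6, 21].

**Normal form.** We annotate each nonterminal with two ordered lists: its registers that end up in $u_T$, and those that end up in $v_T$, in their order of appearance. The annotation of a node and its rule determine the annotations of its children. We then delete unlisted registers and useless nonterminals. Hence we may assume that every register is used exactly once, and that the output to which a register belongs and the order of the registers depend only on the nonterminal.

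## 4 Lower bounds up to context

In this section we put $u[i]=\square$, a fresh letter, for $i\ge|u|$. We write $u^{(i)}$ for $u$ without its first $i$ letters, which is empty for $i\ge |u|$.

Order the maps $d\colon\Gamma^*\times\Gamma^*\to\mathbb N\cup\{\infty\}$ pointwise by the usual order, so that coinduction proves *lower* bounds. Let $b(d)(\varepsilon,\varepsilon)=0$, and otherwise
$$b(d)(u,v)=\min\big\{\,d(u,v),\ \ d(u^{(1)},v^{(1)})+[u[0]\ne v[0]],\ \ d(u^{(1)},v)+1,\ \ d(u,v^{(1)})+1\,\big\},$$
where the bracket is $1$ if the letters differ and $0$ if they agree.

Our contexts prefix a pair of words with a *coupling*, that is, a word of pairs of letters. Following [4], we regard $d$ as a predicate on pairs and take its direct image along this operation. This gives
$$\mathit{pre}(d)(u,v)=\sup_{n\ge0}\ d(u^{(n)},v^{(n)}).$$

**Lemma 2.** We have $\nu b=\operatorname{ed}$, and $\mathit{pre}$ is compatible.

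A witness up to $\mathit{pre}$ needs only one entry for each value $h$ and each offset $s$.

**Definition 3.** Let $k\geq1$. A *$k$-certificate* for $(u,v)$ is a family of $k^2$ integers $i_{h,s}\ge\max(0,-s)$, indexed by $1\le h\le k$ and $|s|\le k-h$, such that

- **(C1)** $u[i_{h,s}]\ne v[i_{h,s}+s]$;
- **(C2)** for $h\ge2$ we have $i_{h-1,s}>i_{h,s}$, $\ i_{h-1,s-1}>i_{h,s}$ and $i_{h-1,s+1}\ge i_{h,s}$.

**Proposition 4.** A pair $(u,v)$ has a $k$-certificate if and only if $\operatorname{ed}(u,v)\ge k$.

A certificate inspects boundedly many letters and imposes only linear constraints on their positions. We can therefore search for one in all pairs of a relation at once.

**Proposition 5.** Given a multiple context-free relation $R$ and $k\ge 1$, it is decidable whether $\operatorname{diam}(R)\ge k$.

## 5 From counting tests to alignments

Proposition 5 finds the diameter when it is finite. We now characterise when this is the case.

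### 5.1 Counting tests

For a nonempty word $z$, let $|u|_z$ be the number of occurrences of $z$ as a factor of $u$, and define the pseudometric
$$\delta_z(u,v)=\max_{p\ge0}\ \big|\,|u[0,p)|_z-|v[0,p)|_z\,\big| .$$

**Definition 6.** Fix $(u,v)$ and $K\ge1$. An interval $I$ of positions of $u$ is *$K$-matched* if it is a singleton, or if $u[I]=v[I+r]$ for some $|r|\le K$. It is *$K$-good* if it can be partitioned into at most $K$ intervals that are $K$-matched.

Note that a subinterval of a $K$-good interval is $K$-good.

**Theorem 7.** For a multiple context-free relation $R$ the following are equivalent.

1. $\operatorname{diam}(R)<\infty$.
2. For every nonempty word $z$, the function $\delta_z$ is bounded on $R$.
3. There is $K$ such that, for all $(u,v)\in R$, the lengths of $u$ and $v$ differ by at most $K$ and $[0,|u|)$ is $K$-good.

The bound in condition 2 may depend arbitrarily on $z$. The implications $3\Rightarrow1\Rightarrow2$ hold for every relation, whereas $2\Rightarrow 3$ does not.

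**Example 8.** Let $u_n=(\mathtt a^n\mathtt b)^{2n}$ and $v_n=(\mathtt a^{n+1}\mathtt b\,\mathtt a^{n-1}\mathtt b)^n$. Then $v_n$ arises from $u_n$ by moving every other $\mathtt b$ one step, so $\delta_z(u_n,v_n)\le2|z|$ for $n>|z|$. But $u_n$ has $n$ disjoint occurrences of $\mathtt b\mathtt a^n\mathtt b$ and $v_n$ has none, so $\operatorname{ed}(u_n,v_n)\ge n$.

For the rest of Section 5 we fix a grammar for $R$ in normal form and **assume condition 2**. Taking for $z$ the single letters shows that $|u|-|v|$ is bounded on $R$.

**Colours.** The *colour* of a nonempty word is the conjugacy class $\kappa$ of its primitive root, and $|\kappa|$ is the length of that root. A word is *$\kappa$-periodic* if it is a factor of a power of a word in $\kappa$. By the theorem of Fine and Wilf [11], a word that is both $\kappa$-periodic and $\mu$-periodic, with $\kappa\ne\mu$, is shorter than $|\kappa|+|\mu|$.

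**Lemma 9.** For all colours $\kappa\neq\mu$ there are constants $K_\kappa$ and $K_{\kappa,\mu}$ such that the following hold for all $(u,v)\in R$ and all intervals $I$ of positions of $u$.

- **(a)** If $u[I]$ is $\kappa$-periodic, then $I$ is $K_\kappa$-good.
- **(b)** If $I$ also consists of positions of $v$, one of $u[I],v[I]$ is $\kappa$-periodic and the other is $\mu$-periodic, then $|I|\le K_{\kappa,\mu}$.

### 5.2 Loops and their tracks

A *context* is a derivation tree with one hole, and we write plugging as juxtaposition. A *loop* at $A$ is a context $y$ whose root and hole both carry the nonterminal $A$. It assigns to each register $X$ of $A$ a word $y(X)$ over $\Gamma$ and the registers of the hole. Erasing the letters gives the *skeleton* of $y$. The skeletons at $A$ form a finite monoid.

Fix $A$ and an idempotent skeleton, and let $B\neq\emptyset$ be the set of loops with this skeleton. It is closed under plugging.

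**Tracks.** The map sending a register $Z$ to the register $X$ such that $Z$ occurs in $y(X)$ is idempotent. We call the registers in its image *persistent* and the others *transient*. For $y\in B$ it follows that:

- $y(Z)\in\Gamma^*$ if $Z$ is transient;
- $y(X)=\lambda X\rho$ if $X$ is persistent, where $\lambda$ and $\rho$ contain only letters and transient registers. Which registers they contain does not depend on $y$.

With each persistent $X$ we associate a *left track* and a *right track*. For a track $\beta$ and $y_1,y_2\in B$, the *segment* $s_\beta(y_1,y_2)\in\Gamma^*$ is the word $\lambda$, respectively $\rho$, of $y_1$, with each register $Z$ replaced by $y_2(Z)$. If $\mathsf l$ and $\mathsf r$ are the two tracks of $X$, induction gives
$$(y_1\cdots y_n)(X)=s_{\mathsf l}(y_1,y_2)\cdots s_{\mathsf l}(y_{n-1},y_n)\ \ y_n(X)\ \ s_{\mathsf r}(y_{n-1},y_n)\cdots s_{\mathsf r}(y_1,y_2).\tag{2}$$
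We number the tracks of the first output $1,\dots,p$ and those of the second $1,\dots,q$, in order of appearance. Data belonging to the second output carry a prime.

**Separating the loops.** A segment depends on two consecutive loops. To remove this dependence we fix $e\in B$, and for a sequence $Y=(y_1,\dots,y_n)\in B^*$ we put $\langle Y\rangle=e\,y_1\,e\cdots y_n\,e$.

- For a left track, let $\varphi_\beta\colon B^*\to\Gamma^*$ be the morphism with $\varphi_\beta(y)=s_\beta(e,y)\,s_\beta(y,e)$.
- For a right track, let $\varphi_\beta$ be the anti-morphism with $\varphi_\beta(y)=s_\beta(y,e)\,s_\beta(e,y)$.

By (2), a complete tree $T=U\langle Y\rangle t$ has outputs
$$u_T=\alpha_0\,\varphi_1(Y)\,\alpha_1\cdots\varphi_p(Y)\,\alpha_p,\qquad v_T=\alpha'_0\,\varphi'_1(Y)\,\alpha'_1\cdots\varphi'_q(Y)\,\alpha'_q,\tag{3}$$
where the words $\alpha_i,\alpha'_j$ depend only on $U$ and $t$. Put
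$$P_\beta(U,t)=|\alpha_0\cdots\alpha_{\beta-1}|,\qquad \ell_\beta(Y)=|\varphi_1(Y)\cdots\varphi_\beta(Y)| .$$
Thus $\varphi_\beta(Y)$ starts at position $P_\beta(U,t)+\ell_{\beta-1}(Y)$.

We call a track $\beta$ *plain* if all nonempty words $\varphi_\beta(Y)$ have the same colour, and *rich* otherwise. Plain tracks are covered by Lemma 9. A rich track has a partner in the other output.

**Lemma 10.** For every rich track $\beta$ of the first output there are a track $\gamma$ of the second output and a constant $K_0$ such that:

- **(a)** $\ell_{\beta-1}=\ell'_{\gamma-1}$ and $\ell_\beta=\ell'_\gamma$;
- **(b)** $|P_\beta(U,t)-P'_\gamma(U,t)|\le K_0$ for all $U$ and $t$;
- **(c)** for every $Y$ there is $|r|\le K_0$ such that $\varphi_\beta(Y)[i]=\varphi'_\gamma(Y)[i+r]$ whenever both positions exist.

An arbitrary derivation need not contain the separator $e$. The next result dispenses with it.

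**Proposition 11.** There is a constant $K$, depending only on the grammar, with the following property. Let $T=Uy_1y_2y_3y_4t$, where the $y_i$ are loops at the same nonterminal with the same idempotent skeleton. Then, for every track $\beta$ of the first output, the interval of $u_T$ occupied by $s_\beta(y_2,y_3)$ is $K$-good.

### 5.3 From loops to derivations

An output may contain unboundedly many segments, so we cannot add up the costs given by Proposition 11. Instead, we show by Ramsey's theorem that among sufficiently many disjoint intervals one must lie inside such a segment.

**Proposition 12.** With $K$ as in Proposition 11, there is $N$ such that no $u_T$ contains $N$ pairwise disjoint intervals that are not $K$-good.

This proves the implication $2\Rightarrow3$ of Theorem 7. Indeed, repeatedly remove from $[0,|u_T|)$ the shortest initial interval that is not $K$-good. After fewer than $N$ removals the remainder is $K$-good. Each removed interval is a $K$-good interval followed by a singleton. Hence $[0,|u_T|)$ splits into at most $N(K+1)$ intervals that are $K$-matched.

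## 6 Computing distances

Combining Proposition 5 with Theorem 7, we obtain our main result.

**Theorem 13.** The diameter of a multiple context-free relation is computable from its grammar.

*Proof.* For a given $z$ it is decidable whether $\delta_z$ is bounded on $R$. Indeed, by (M1), the tuples
$$\big(|u|,\ |v|,\ i,\ j,\ |u[0,i)|_z,\ |v[0,j)|_z\big),\qquad (u,v)\in R,\quad i\le|u|,\quad j\le|v|,$$
form an effectively semilinear set, and boundedness of $\delta_z$ is a Presburger sentence about this set.

We run two searches in parallel. The first looks for the least $k\geq1$ with $\operatorname{diam}(R)<k$, using Proposition 5, and returns $k-1$. The second looks for $z$ such that $\delta_z$ is unbounded, and returns $\infty$. By Theorem 7 exactly one of them stops. ∎

As in [1], we put $\operatorname{dist}(f,g)=\infty$ when the domains of $f$ and $g$ differ. For MSO-definable functions this can be tested, since the domains are regular. If they agree, we apply (M2) to $x\mapsto f(x)\#g(x)$.

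**Corollary 14.** The distance $\operatorname{dist}(f,g)$ is computable for MSO-definable functions from words or ranked trees to words. In particular, it is computable for deterministic two-way transducers and for copyless streaming string transducers.

Reasoning up to transitivity gives a robustness test for a single function.

**Corollary 15.** For a total regular function $f$, one can decide whether there is a finite $L$ with $\operatorname{ed}(f(x),f(y))\le L\cdot\operatorname{ed}(x,y)$ for all $x,y$, and compute the least such $L$.

The Hamming distance counts the positions at which two words differ, and is infinite for words of different lengths. It can be unbounded on a relation of finite diameter, as the pairs $((\mathtt{ab})^n,(\mathtt{ba})^n)$ show. It can nevertheless be handled by three applications of Theorem 13.

**Corollary 16.** Theorem 13 and Corollary 14 also hold for the Hamming distance.

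## 7 Example: outputs written in different orders

We now identify these ingredients for the functions $f,g$ of Section 2.

**Grammar.** Their pairs of outputs are generated by the following rules, where $c\in\{\mathtt c,\mathtt d\}$:
$$\begin{gathered}
S(XZ,\,X'Z')\leftarrow A(X,X'),\,C(Z,Z'),\qquad A(\mathtt b,\mathtt b),\qquad C(\varepsilon,\varepsilon),\\
A(\mathtt aX,\,X'\mathtt a)\leftarrow A(X,X'),\qquad A(X\mathtt a,\,\mathtt aX')\leftarrow A(X,X'),\qquad C(cZc,\,cZ'c)\leftarrow C(Z,Z').
\end{gathered}$$

**Tracks.** The tracks at $C$ are rich, and the tracks of $Z'$ are the partners of those of $Z$. The tracks at $A$ are plain. The left track of $X$ has no partner, because it grows together with the *right* track of $X'$. This is why plain tracks need the separate argument of Lemma 9.

**The two searches.** The four mismatches listed in Section 2 are the entries $i_{2,0}$, $i_{1,0}$, $i_{1,-1}$ and $i_{1,1}$ of a $2$-certificate. No pair has a $3$-certificate, so the first search returns $2$. For $f_1$ and $g_1$, the second search stops at $z=\mathtt a$.

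## 8 Related and future work

The closest work is that of Aiswarya, Manuel and Sunny [1], who compute the distance between rational functions and the diameter of rational relations for several metrics. It has been followed by work on approximate determinisation [10] and on finite-valued transducers [15], in both cases for one-way machines. For the Levenshtein and Hamming distances, Section 6 extends the results of [1] from rational to multiple context-free relations. Lemma 10(c) is a variant of the common witness theorem of [2], which we prove directly. The main new steps are the criterion of Theorem 7, the pairing of tracks, and Propositions 11 and 12.

Bonchi, König and Petrişan [4] also shrink a quantitative witness by a contextual closure, and from them we take the description of that closure as a direct image. We use it for lower bounds, and we check compatibility directly rather than through their fibrational theorems. The entries of a certificate correspond to the extremal points on diagonals in the algorithms of Ukkonen [19] and of Landau and Vishkin [14]. For $k=1$, Proposition 5 is the classical equivalence test of [8, 12].

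Counting factors to bound the edit distance from below is the idea behind Ukkonen's $q$-gram distance [20]. Theorem 7 gives a converse for prefix counts, under an assumption on the relation that cannot be dropped (Example 8). Idempotent skeletons are a standard tool for streaming transducers, see e.g. [16]. The separate treatment of periodic parts of the output also underlies the notion of delay of Filiot, Jecker, Löding and Winter [9]. Lipschitz robustness of transducers was studied by Henzinger, Otop and Samanta [13], who showed that it is undecidable for general similarity functions.

Our argument proves termination but gives no complexity bound, and the complexity of the problem remains open. It also relies on each register being used at most once. We do not know whether the distance is computable for copyful streaming transducers.

## A Proofs and additional material

### A.1 Proofs for Section 4

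**Proof of Lemma 2.** The standard recurrence for the edit distance gives $\operatorname{ed}\le b(\operatorname{ed})$. It also shows that, for $(u,v)\ne(\varepsilon,\varepsilon)$, the value $\operatorname{ed}(u,v)$ equals one of the terms of $b(\operatorname{ed})(u,v)$ that refer to a pair of smaller total length. By induction on $|u|+|v|$, every $d\le b(d)$ therefore satisfies $d\le\operatorname{ed}$. Hence $\nu b=\operatorname{ed}$.

For compatibility, fix $u,v,n$ and put $h=b(d)(u^{(n)},v^{(n)})$. We must show $h\le b(\mathit{pre}(d))(u,v)$. If both suffixes are empty then $h=0$. Otherwise $(u,v)\ne(\varepsilon,\varepsilon)$, and we check the four terms.

- We have $h\le d(u^{(n)},v^{(n)})\le \mathit{pre}(d)(u,v)$.
- If $n\ge1$ then also $h\le d(u^{(n)},v^{(n)})\le\mathit{pre}(d)(u^{(1)},v^{(1)})$. If $n=0$ then $h\le \mathit{pre}(d)(u^{(1)},v^{(1)})+[u[0]\ne v[0]]$, since $d\le\mathit{pre}(d)$.
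- We have $h\le d(u^{(n+1)},v^{(n)})+1\le\mathit{pre}(d)(u^{(1)},v)+1$. The last term is symmetric. ∎

**Proof of Proposition 4.** Given a certificate, let $d$ send a pair of words to the largest $h$ such that the pair equals $(u^{(i_{h,s})},v^{(i_{h,s}+s)})$ for some $s$, and to $0$ if there is none.

Consider a pair with value $h\geq1$. By (C1) its first letters differ, and in particular it is not $(\varepsilon,\varepsilon)$. By (C2), $\mathit{pre}(d)$ is at least $h-1$ on each of its three successors. Hence $d\le b(\mathit{pre}(d))$. Lemma 2 gives $d\le\operatorname{ed}$, and then
$$k\le\mathit{pre}(d)(u,v)\le\mathit{pre}(\operatorname{ed})(u,v)\le\operatorname{ed}(u,v).$$

Conversely, let $\operatorname{ed}(u,v)\ge k$ and put $E(i,j)=\operatorname{ed}(u^{(i)},v^{(j)})$. Let $|s|\le k-h$. For $i=\max(0,-s)$ we have $E(i,i+s)\ge k-|s|\ge h$, while $E(i,i+s)=0$ for large $i$. Let $i_{h,s}$ be the largest $i$ with $E(i,i+s)\ge h$.

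If (C1) failed, then $E(i_{h,s}+1,i_{h,s}+s+1)\ge h$, contradicting maximality. Moreover, each of the three successors has value at least $h-1$, so maximality at level $h-1$ gives (C2). ∎

**Proof of Proposition 5.** Consider a finite transducer that reads $u\#v$ and guesses, for each index $(h,s)$, a position in $\{0,\dots,|u|\}$ and one in $\{0,\dots,|v|\}$. It checks that the two letters differ, reading $\square$ at the end of a word. It outputs $|u|$, $|v|$ and all guessed positions in unary, with a different letter for each.

By (M1), these numbers form an effectively semilinear set as $(u,v)$ ranges over $R$. Some pair has a $k$-certificate if and only if, for some vector in this set, there are integers $i_{h,s}\geq\max(0,-s)$ satisfying (C2) such that the guessed positions are $\min(i_{h,s},|u|)$ and $\min(i_{h,s}+s,|v|)$. This is a Presburger sentence, and we conclude by Proposition 4. ∎

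### A.2 Proofs for Section 5

**Proof of Theorem 7, implications $3\Rightarrow1\Rightarrow2$.** If $I$ is $K$-matched, then $\operatorname{ed}(u[I],v[I])\le2K$. This is clear for a singleton. Otherwise $u[I]=v[I+r]$, and the symmetric difference of $I$ and $I+r$ has at most $2K$ elements. Under condition 3, inequality (1) thus gives $\operatorname{ed}(u,v)\le2K^2+K$.

If $\operatorname{ed}(u,v)=1$, then $u[0,p)$ and $v[0,p)$ differ by at most two edits. Each edit changes the number of occurrences of $z$ by at most $|z|$. By the triangle inequality, $\delta_z\le2|z|\cdot\operatorname{ed}$. ∎

**Proof of Lemma 9.** Call a word $z$ of length $|\kappa|+1$ a *defect* if it is not $\kappa$-periodic. A word longer than $|\kappa|$ without defects has period $|\kappa|$ and starts with a word of $\kappa$, so it is $\kappa$-periodic.

Let $u[I]$ be $\kappa$-periodic, with $I=[i,j)$. We may assume $|I|>|\kappa|$, since a shorter interval splits into boundedly many singletons. The number of occurrences of a defect $z$ in $v[I]$ is
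$$|v[0,j)|_z-|v[0,i+|\kappa|)|_z .$$
The same expression for $u$ vanishes, so this number is at most $2\delta_z(u,v)$, which is bounded on $R$.

Turn into singletons all positions of $I$ that are covered by such occurrences or lie beyond the end of $v$. Do the same with those remaining maximal intervals that have length at most $|\kappa|$. This partitions $I$ into boundedly many singletons and boundedly many intervals $J$ on which both $u$ and $v$ are $\kappa$-periodic.

(a) For each such $J$ there is $0\le r<|\kappa|$ with $u[n]=v[n+r]$ for all but the last $r$ positions $n\in J$. Turning these into singletons as well proves the claim.

(b) If $v[I]$ is $\mu$-periodic, then each $J$ is shorter than $|\kappa|+|\mu|$, so $|I|$ is bounded. The other case follows by exchanging $\kappa$ and $\mu$. ∎

**Proof of Lemma 10.** Reversing all sequences in $B^*$ exchanges morphisms and anti-morphisms, so we may assume that $\varphi_\beta$ is a morphism.

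*Two markers.* Choose $V\in B^*$ such that any two of the additive maps $\ell_0,\dots,\ell_p,\ell'_0,\dots,\ell'_q$ that agree on $V$ are equal. To obtain $V$, take $Y_1,\dots,Y_j$ that separate all pairs of distinct maps, and put $V=Y_1^{n}Y_2^{n^2}\cdots Y_j^{n^j}$ with $n$ large.

Since $\ell_{\beta-1}\ne\ell_\beta$, the word $\varphi_\beta(V)$ is nonempty. Let $\kappa$ be its colour. Since $\beta$ is rich, there is $W$ such that $\varphi_\beta(W)$ has a colour $\mu\ne\kappa$. Replacing $W$ by a power, we may assume $|\varphi_\beta(W)|>K_{\kappa,\mu}$.

(a) Fix any $U,t$, and take $Y=V^mWV^n$ in (3). Up to an additive constant, the factor $\varphi_\beta(W)$ of $u_T$ starts at
$$\Lambda(m,n)=m\,\ell_\beta(V)+n\,\ell_{\beta-1}(V).$$
The word $v_T$ consists of powers of the words $\varphi'_\gamma(V)$, separated and enclosed by the fixed words $\alpha'_\gamma$ and $\varphi'_\gamma(W)$. Up to additive constants, these fixed words start at the following positions:

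- $\alpha'_\gamma$ at $(m+n)\,\ell'_\gamma(V)$;
- $\varphi'_\gamma(W)$ at $m\,\ell'_\gamma(V)+n\,\ell'_{\gamma-1}(V)$, if $\varphi'_\gamma$ is a morphism;
- $\varphi'_\gamma(W)$ at $m\,\ell'_{\gamma-1}(V)+n\,\ell'_\gamma(V)$, otherwise.

Suppose that $\Lambda$ differs from all these linear forms. Choose positive integers $m_0,n_0$ at which it differs from each of them, and let $(m,n)=(jm_0,jn_0)$ with $j\to\infty$.

In $u_T$, the factor $\varphi_\beta(W)$ is flanked by $\kappa$-periodic factors whose lengths tend to infinity. Since $|u_T|-|v_T|$ is bounded, its positions eventually exist in $v_T$. Their distance from all the fixed words tends to infinity. So they lie, with a margin tending to infinity, inside a single power of some $\varphi'_\gamma(V)$.

Only finitely many colours occur among these powers. Applying Lemma 9(b) to the margin shows that, for large $j$, the power has colour $\kappa$. Applying it to the positions of $\varphi_\beta(W)$ then gives $|\varphi_\beta(W)|\le K_{\kappa,\mu}$, a contradiction.

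Hence $\Lambda$ is one of the listed forms. Its coefficient of $m$ is strictly larger than that of $n$, so it is of the second kind. Thus, for some $\gamma$, the map $\varphi'_\gamma$ is a morphism, $\ell'_\gamma(V)=\ell_\beta(V)$ and $\ell'_{\gamma-1}(V)=\ell_{\beta-1}(V)$. The choice of $V$ gives (a).

*Conjugacy.* Write $\varphi=\varphi_\beta$ and $\varphi'=\varphi'_\gamma$. By (a), $\varphi(Y)$ and $\varphi'(Y)$ have equal length for every $Y$. If they are nonempty, then in the tree $U\langle Y^n\rangle t$ the factors $\varphi(Y)^n$ and $\varphi'(Y)^n$ occupy intervals whose overlap grows without bound. By Lemma 9(b) they have the same colour. Hence $\varphi(Y)$ and $\varphi'(Y)$ are conjugate.

(b) Let $U,t$ be arbitrary and take $Y=V^nW^n$. Both $\varphi(Y)$ and $\varphi'(Y)$ consist of a $\kappa$-periodic part followed by a $\mu$-periodic part. By (a), the two points of change are at distance $|P_\beta(U,t)-P'_\gamma(U,t)|$. For large $n$, the interval between them is $\kappa$-periodic in one output and $\mu$-periodic in the other. So this distance is at most $K_{\kappa,\mu}$.

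(c) Put $L=|\kappa|+|\mu|$ and $k=|\varphi(Y)|$. Choose powers $V_1$ of $V$ and $W_1$ of $W$ with $|\varphi(V_1)|=|\varphi(W_1)|=H\ge k+L$. The words $w=\varphi(V_1YW_1)$ and $w'=\varphi'(V_1YW_1)$ are conjugate and have length $2H+k$. Extend both periodically to $\mathbb Z$. Then there is $r$ with $|r|\le H+k/2$ such that $w[i]=w'[i+r]$ for all $i$.

Both $w$ and $w'$ are $\kappa$-periodic on $[0,H)$ and $\mu$-periodic on $[-H,0)$. Hence $w'$ is also $\mu$-periodic on $[r-H,r)$. If $r\ge L$, this interval meets $[0,H)$ in $\min(r,2H-r)\ge L$ positions, which contradicts the theorem of Fine and Wilf. If $r\le-L$, the same argument applies to $[r,r+H)$ and $[-H,0)$.

So $|r|<L$. Since $\varphi(Y)$ and $\varphi'(Y)$ occupy the interval $[H,H+k)$ of $w$ and $w'$ respectively, (c) follows. We take $K_0=\max(L,K_{\kappa,\mu})$. ∎

**Proof of Proposition 11.** There are finitely many nonterminals, skeletons and tracks, so it suffices to find a constant for each. Put $y=y_1y_2y_3y_4\in B$. By (2), the segment $s_\beta(y_2,y_3)$ is a factor of $\varphi_\beta(y)$. If $\beta$ is plain, the segment is therefore empty or periodic with the colour of $\beta$, and Lemma 9(a) applies. So let $\beta$ be rich, with $\gamma$ and $K_0$ as in Lemma 10.

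*Anchors.* For arbitrary $x_1,x_2\in B$ and any track, the length of a segment splits as
$$|s_\beta(x_1,x_2)|=\mathrm{own}_\beta(x_1)+\mathrm{sub}_\beta(x_2).$$
Here $\mathrm{own}_\beta(x_1)$ counts the letters of the word $\lambda$ or $\rho$ of $x_1$, and $\mathrm{sub}_\beta(x_2)$ is the total length of the words substituted for its registers. The *anchor* of the segment is the point at distance $\mathrm{own}_\beta(x_1)$ from its start for a left track, and at distance $\mathrm{sub}_\beta(x_2)$ for a right track. It lies between the two ends of the segment.

Consider any complete tree $U_1x_1x_2t_1$, and insert $e$ between $x_1$ and $x_2$. By (2), in each track this replaces $s(x_1,x_2)$ by the two segments $s(x_1,e)$ and $s(e,x_2)$, and it changes nothing else. Each track becomes longer by the constant $\mathrm{own}(e)+\mathrm{sub}(e)$.

In track $\beta$, the two new segments meet at position $P_\beta(U_1x_1,x_2t_1)$. The first of them has length $\mathrm{own}_\beta(x_1)+\mathrm{sub}_\beta(e)$ for a left track, and $\mathrm{own}_\beta(e)+\mathrm{sub}_\beta(x_2)$ for a right track. So $P_\beta(U_1x_1,x_2t_1)$ differs from the anchor in the original tree by a constant. The same holds for $\gamma$.

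By Lemma 10(b), there is thus a constant $K_1$ such that, in every complete tree, the anchors of $s_\beta(x_1,x_2)$ and $s'_\gamma(x_1,x_2)$ are at distance at most $K_1$.

*Removing the separators.* Let $T^\circ=Ueyet$. The three segments $s_\beta(y_i,y_{i+1})$ are adjacent in $u_T$ and form a word $w$. They form the same word in $u_{T^\circ}$, inside $\varphi_\beta(y)$. Define $w'$ in the same way for $\gamma$.

Let $D$ and $D^\circ$ be the starting position of $w'$ minus that of $w$, in $T$ and in $T^\circ$ respectively. The anchors have the same places inside $w$ and $w'$ in both trees, and in both trees corresponding anchors are within $K_1$ of each other. Hence $|D-D^\circ|\le2K_1$.

By the three parts of Lemma 10, there is $|r^\circ|\le2K_0$ such that $u_{T^\circ}[i]=v_{T^\circ}[i+r^\circ]$ whenever $i$ lies in $w$ and $i+r^\circ$ lies in $w'$. Put $r=r^\circ+D-D^\circ$. Then $|r|\le2K_0+2K_1$, and $u_T[i]=v_T[i+r]$ whenever $i$ lies in $w$ and $i+r$ lies in $w'$.

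The middle segment of $w$ lies between the anchors of the two outer segments. The corresponding anchors for $\gamma$ are within $K_1$ of these and lie between the ends of $w'$. So $i+r$ lies in $w'$ for every position $i$ of the middle segment, except for at most $K_1+|r|$ positions at either end. Turning the exceptions into singletons completes the proof. ∎

**Proof of Proposition 12.** Let $M\ge1$ bound the number of registers of a nonterminal, the number of children in a rule, and the number of letters in a rule. Suppose that $u_T$ contains $N$ disjoint intervals that are not $K$-good, and call them *marked*. For a node $x$ of $T$, let $n(x)$ be the number of marked intervals containing a letter produced in the subtree at $x$.

*Choosing a path.* Start at the root, where $n=N$, and always move to a child with the largest value of $n$. Along this path $n$ does not increase, a value $j$ is followed by a value at least $(j-M)/M$, and the final value is at most $M$. So the number of distinct values on the path tends to infinity with $N$.

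For large $N$ we can therefore select arbitrarily many nodes on the path that carry the same nonterminal and whose values differ pairwise by more than $4M$. Label each pair of selected nodes by the skeleton of the loop between them. By Ramsey's theorem, if $N$ is large enough in terms of the grammar, there are six nodes all of whose pairs have the same label. This skeleton is idempotent, and the six nodes give a decomposition $T=Uy_1y_2y_3y_4y_5t$.

*Locating a marked interval.* Let $x$ and $x'$ be the root and the hole of $y_3$. More than $4M$ marked intervals contain a letter produced in the subtree at $x$ and none produced in the subtree at $x'$. The occurrences in $u_T$ of the register values of $x$ and $x'$, including empty ones, have at most $4M$ endpoints. Each endpoint lies strictly inside at most one marked interval. So one of these intervals, say $I$, has no such endpoint strictly inside it. It follows that $I$ lies within a block of consecutive letters of $y_3(X)$, for some register $X$.

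If $X$ is persistent, then $I$ lies in a segment $s_\beta(y_3,y_4)$, and we apply Proposition 11 to $y_2,\dots,y_5$. If $X$ is transient, then $I$ lies in a segment $s_\beta(y_2,y_3)$, and we apply it to $y_1,\dots,y_4$. In both cases $I$ is $K$-good, a contradiction. ∎

### A.3 Proofs for Section 6

**Proof of Corollary 15.** By the triangle inequality it suffices to check the bound when $\operatorname{ed}(x,y)=1$. So the least $L$, finite or not, is the diameter of
$$\{(f(x),f(y))\mid\operatorname{ed}(x,y)\le1\}.$$
Encode such a pair $(x,y)$ as a word with one special letter $(a,a')$, where $a$ and $a'$ are input letters or empty. The encodings form a regular language, and $x$ and $y$ are recovered by two morphisms. Regular functions are closed under composition, so Corollary 14 applies. ∎

**Proof of Corollary 16.** By (M1) we can decide whether $|u|=|v|$ for all $(u,v)\in R$. If not, the answer is $\infty$, so assume that this holds. Guessing $k$ mismatching positions, as in Proposition 5, decides whether the Hamming distance reaches $k$. It remains to decide whether it is bounded.

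Let $R_N$ be obtained from $R$ by labelling each letter with its position modulo $N$. It is effectively multiple context-free by (M1). Compute successively
$$k_1=\operatorname{diam}(R),\qquad k_2=\operatorname{diam}(R_{k_1+1}),\qquad k_3=\operatorname{diam}(R_{(k_1+k_2)!}),$$
stopping if a value is infinite. Labelling preserves the Hamming distance, which dominates the edit distance. So an infinite value means that the Hamming distance is unbounded.

Suppose that all three values are finite, and let $(u,v)\in R$. An alignment of cost at most $k$ splits the positions of $u$ into at most $2k+1$ intervals, each a singleton or matched at a shift of size at most $k$. Take the common refinement of the three resulting partitions. It has boundedly many parts, and on each part $I$ that is not a singleton,
$$u[i]=v[i+r_1]=v[i+r_2]=v[i+r_3]\qquad(i\in I),$$
where $|r_j|\le k_j$, the number $k_1+1$ divides $r_2$, and $(k_1+k_2)!$ divides $r_3$.

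If $r_1=0$, there is no mismatch in $I$. Otherwise $r_1\ne r_2$, and $v$ has period $|r_1-r_2|$ on $I+r_1$. This period is at most $k_1+k_2$, so it divides $r_3$. Hence $u[i]=v[i+r_3]=v[i]$ whenever both $i$ and $i+r_3$ lie in $I+r_1$. This leaves at most $2(k_1+k_3)$ positions of $I$, so the Hamming distance is bounded. ∎
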